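\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Exact Stability Window and Finite-Momentum Instability\\
of Charged Gauss-Bonnet Black Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charged AdS black branes in five-dimensional Gauss-Bonnet gravity are known to have a tensor instability at large momentum, which makes $\lambda\le 1/24$ necessary for stability at all charges. We treat the tensor, vector and sound channels at every momentum and obtain necessary and sufficient conditions for mode stability. For $\lambda\ge0$ we determine the whole stable region of the charge-coupling plane. For $\lambda<0$ we find a new instability, which appears in the sound channel at finite momentum and is missed by the causality and large-momentum bounds. The brane is stable at all charges if and only if $-(\sqrt6-1)/27\le\lambda\le1/24$. We also find the exact lower edge of the window in every dimension $D\ge5$. As a special case, the planar Reissner-Nordstr\"om-AdS black brane is mode stable in all these dimensions. All results are analytic.
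\end{abstract}

\section{Introduction}

Gauss-Bonnet gravity is the standard testing ground for the holographic viscosity bound $\eta/s\ge1/4\pi$ \cite{kss}. A positive coupling $\lambda$ violates the bound \cite{kp,brigante}, so one wants to know which couplings are consistent. In five dimensions, boundary causality requires $-7/36\le\lambda\le9/100$ \cite{brigante,bm}. Outside this range the boosted neutral brane is unstable \cite{bhk}.

Charge gives a stronger restriction. Let $a\in[0,2)$ measure the squared charge, with $a=2$ extremal. Ge, Matsuo, Shu, Sin and Tsukioka \cite{ge} obtained $4\pi\eta/s=1-2\lambda(2-a)$ and found growing tensor modes at large momentum unless
\begin{equation}\label{condT}
1+4\lambda-14a\lambda-8\lambda^2(2-a)^2\ge0 .
\end{equation}
Imposing this for all $a$ gives $\lambda\le1/24$. The bound was extended to $D$ dimensions in \cite{gesin}. These conditions come from one channel, and they do not show that any charged brane is stable.

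The obstacle is the sound (scalar) channel, where the metric mixes with the gauge field. Building on \cite{dg,ts}, Takahashi \cite{tak} reduced the perturbations of charged spherical Lovelock black holes to symmetric systems, proved vector stability, and gave a sufficient condition for scalar instability. For neutral Gauss-Bonnet-AdS solutions, the computed quasinormal spectra show only the large-momentum instability, present for the five-dimensional brane at $|\lambda|>1/8$ \cite{kz}. Recently Alipour \cite{ali} settled all three channels for six-dimensional spherical black holes on a thermodynamic triple line, using a deformation of the energy. For planar AdS horizons in $D\ge5$, the sound channel was left open by Kodama and Ishibashi \cite{ki} even at $\lambda=0$, and we know of no later proof.

In this paper we treat all channels at all momenta. We take $\lambda<1/4$ and call a non-extremal brane stable if it has no growing mode with real momentum in its rest frame. We prove the following.
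\begin{itemize}
\item[(A)] For $D=5$ and $\lambda\ge0$, the brane is stable if and only if (\ref{condT}) holds and
\begin{equation}\label{condS}
2A^2R^5-2ABR^3+7ACR^2+BC\ge0\quad\mbox{for all }R\ge1,
\end{equation}
where $A=1-4\lambda$, $B=4\lambda(1+a)$ and $C=4\lambda a$. Condition (\ref{condS}) is automatic for $\lambda\le1/8$.
\item[(B)] For $D=5$, the brane is stable at every charge if and only if
\begin{equation}\label{window}
-\frac{\sqrt6-1}{27}\le\lambda\le\frac1{24}.
\end{equation}
\item[(C)] For $D=n+2\ge5$ and $\lambda\le0$, the brane is stable at every charge if and only if
\begin{equation}\label{lminus}
\lambda\ge\lambda_-\equiv-\frac{2(n-1)\big(\sqrt{n(n-1)}-n+2\big)}{9n(n+1)} .
\end{equation}
\end{itemize}

Section 2 collects the properties of the background. In section 3 we derive an energy functional for each channel. Section 4 exhibits the instabilities, which gives the ``only if'' statements. Section 5 proves the ``if'' statements. The last section discusses the results.

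\section{Charged black brane in Gauss-Bonnet gravity}

We write $D=n+2$ with $n\ge3$, and abbreviate $N=n-1$. With the AdS parameter $l$ set to one, the action is
\begin{equation}
I=\frac1{16\pi G_D}\int\dd^Dx\sqrt{-g}\Big[R+n(n+1)
+\alpha'\big(R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2\big)-\tfrac12\cF_{\mu\nu}^2\Big],
\end{equation}
and $\lambda=(n-1)(n-2)\alpha'$. The gravitational equation is
${\cal G}^\mu{}_\nu=\cF^{\mu\sigma}\cF_{\nu\sigma}-\frac14\delta^\mu_\nu\cF^2$, where ${\cal G}$ is the Lovelock tensor. We place the horizon at $r=1$ and absorb the constant lapse into $t$. The solution \cite{cvetic,ge,gesin} is
\begin{gather}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\vec x^{\,2},\qquad
\cF^{tr}=\frac Q{r^n},\qquad Q^2=nNa,\\
f=\frac{2r^2p}{1+G},\qquad G=\sqrt{1-4\lambda p}=1-\frac{2\lambda f}{r^2},\qquad
p=1-\frac{1+a}{r^{n+1}}+\frac a{r^{2n}} .
\end{gather}
The temperature is positive for $0\le a<a_*\equiv(n+1)/N$. A prime denotes $\dd/\dd r$. For $r\ge1$ we have
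\begin{equation}\label{pb}
0\le p<1,\qquad 0<rp'\le n+1 .
\end{equation}
The last inequality is linear in $a$ and is checked at $a=0$ and $a=a_*$.

The perturbations are controlled by the function $T=r^NG$ of \cite{ts}. We define
\begin{gather}
\tau=\frac{rT'}T,\qquad \beta=\frac{rT''}{T'},\qquad \Sigma=2\tau-\beta,\\
F=nf,\qquad \Delta=\tfrac12rF'-F=\frac{nr^3p'}{2G}>0,\qquad
\rho=\frac{Q^2}{r^n},\qquad e=\frac{nr\rho}T .
\end{gather}
With $w=r^{-N}$ one finds
\begin{equation}\label{bg}
G\Delta=\tfrac12n(n+1)(1+a)w-n^2aw^2,\qquad Ge=n^2Naw^2,\qquad (T\Delta)'=n\rho .
\end{equation}
Differentiating $T$ gives
\begin{gather}
\tau=N+\varepsilon,\qquad \beta=N-1+\frac{j-2\varepsilon-\varepsilon^2}{\tau},\label{tb}\\
\varepsilon=-\frac{2\lambda rp'}{G^2},\qquad
j=\frac{\varepsilon e}{\Delta}=-\frac{4\lambda nNa}{G^2r^{2n}} .\label{ej}
\end{gather}
We always have $T'>0$. For $\lambda\le0$ this follows from $\varepsilon\ge0$. For $\lambda>0$ it follows from
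$T^2=(1-4\lambda)r^{2N}+4\lambda[(1+a)r^{n-3}-ar^{-2}]$.

Now let $n=3$, $\lambda\ge0$ and $R=r^2$, so that $T^2=AR^2+B-C/R$. Then $\beta$ and $\Sigma$ have, respectively, the signs of
\begin{equation}
AR^2+3B-\frac{13C}{2R}-\frac{3BC}{2AR^3}+\frac{C^2}{AR^4},\qquad
AR^2-B+\frac{7C}{2R}+\frac{BC}{2AR^3}.
\end{equation}
The first expression increases with $R$ because $B\ge C$. At $R=1$ it is $1/A$ times the left side of (\ref{condT}). Hence (\ref{condT}) says that $\beta\ge0$ everywhere, and (\ref{condS}) says that $\Sigma\ge0$ everywhere. For $\lambda\le1/8$ the second expression is at least $\frac12(R^2-1)+C(\frac7{2R}-1)$, which is non-negative since $C<1$.

\section{Perturbations and their energy}

We consider perturbations proportional to ${\rm e}^{-i\omega t+ikz}$ with $k$ real, and set $\kappa=k^2$. A growing mode has ${\rm Im}\,\omega>0$, is not pure gauge, and is smooth on the future horizon. It also leaves the boundary metric and gauge potential unchanged, so that $\delta g_{\mu\nu}$ and $\delta A_\mu$ are $O(r^{-N})$ in radial gauge. Smoothness makes all the master fields below vanish at the horizon like $(r-1)^{-i\omega/f'(1)}$ at fixed $t$. Integrals run over $1<r<\infty$.

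\subsection{Tensor and vector channels}

The tensor field $\phi=h^x{}_y$ obeys \cite{ge,gesin,tak}
\begin{equation}
(r^2fT'\phi')'+\frac{\omega^2r^2T'}{f}\phi-\frac{\kappa\beta T'}{n-2}\phi=0 .
\end{equation}
Since $\phi=O(r^{-n-1})$, integration by parts gives
\begin{equation}\label{tensor}
\omega^2\!\int\!\frac{r^2T'}{f}|\phi|^2\dd r
=\int T'\Big(r^2f|\phi'|^2+\frac{\kappa\beta}{n-2}|\phi|^2\Big)\dd r .
\end{equation}
There is therefore no growing tensor mode if $\beta\ge0$.

For the vector channel we use equations (39) and (40) of \cite{tak} in the flat-horizon limit, where the angular eigenvalues become $\kappa$. With $h_{tx}=f\varphi'/T'$, $h_{rx}=\partial_t\varphi/(fT')$, $\delta A_x={\cal A}$ and $X=\kappa\varphi/N-2Q{\cal A}$, they read
\begin{gather}
\Big(\frac{f\varphi'}{r^2T'}\Big)'+\frac{\omega^2\varphi}{r^2fT'}=\frac X{r^3T},\\
(r^{n-2}f{\cal A}')'+\frac{\omega^2r^{n-2}}f{\cal A}-\kappa r^{n-4}{\cal A}=-\frac{QX}{r^3T}.\label{vec}
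\end{gather}
At infinity $\varphi=O(1)$, $\varphi'=O(r^{-3})$ and ${\cal A}=O(r^{-N})$, so no surface terms arise. Multiply the equations by $\kappa\bar\varphi/N$ and $2\bar{\cal A}$, add and integrate. The right sides combine into $|X|^2/(r^3T)$, and $\omega^2\ge0$ follows as in \cite{tak}.

At $k=0$ the same arguments apply to (\ref{tensor}) and to (\ref{vec}) with $X=-2Q{\cal A}$. Rotationally invariant growing modes are excluded by Birkhoff's theorem \cite{zegers}. From now on $\kappa>0$.

\subsection{Sound channel}

We derive the sound equations directly, in variables suited to the positivity proof. The background curvature $R^{AB}{}_{CD}$ is diagonal in index pairs. Hence, with no sum on $A$ or $B$,
\begin{equation}
\delta{\cal G}^A{}_B=\sum_Cc_{ABC}\,\delta R^{AC}{}_{BC}\quad(A\ne B),\qquad
\delta{\cal G}^A{}_A=-\!\!\sum_{\substack{C<D\\ C,D\ne A}}\!\!c_{ACD}\,\delta R^{CD}{}_{CD}.
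\end{equation}
Here $c_{ABC}=1+4\alpha'\sum R^{IJ}{}_{IJ}$, summed over pairs $I<J$ disjoint from $A,B,C$. Explicitly,
\begin{equation}
c_{tri}=\frac T{r^{n-1}},\qquad c_{tij}=c_{rij}=\frac{T'}{Nr^{n-2}},\qquad
c_{ijl}=\frac{T''}{N(n-2)r^{n-3}} .
\end{equation}

In the Zerilli gauge, $h_{tt}=fH_0$, $h_{tr}=H_1$, $h_{rr}=H/f$ and $h_{ij}=r^2K\delta_{ij}$. Let the indices $b,c$ and the derivative $\nabla$ refer to the $(t,r)$ plane, and put ${\cal R}=r(1+K/2)$. The curvatures we need are
\begin{align*}
\delta R^{bi}{}_{cj}&=-\delta\big(\nabla^b\nabla_c{\cal R}/{\cal R}\big)\delta^i_j-\frac{\partial_i\partial_jh^b{}_c}{2r^2},\\
\delta R^{il}{}_{jl}&=\frac{2Nf(H-rK')+\kappa K}{2r^2}\,\delta^i_j-\frac{n-2}{2r^2}\partial_i\partial_jK,\\
\delta R^{il}{}_{bl}&=-\frac N{2r^2}\partial_i\Big(\nabla_bK-\frac{h_{bc}\nabla^cr}r\Big),\qquad
\delta R^{ic}{}_{bc}=-\frac1{2r}\partial_i\Big(\nabla_b\frac{h^c{}_c}r-\nabla_c\frac{h^c{}_b}r\Big).
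\end{align*}
With a dot for $\partial_t$, the equation $\nabla_\nu\cF^{\mu\nu}=0$ is solved by
$$
\sqrt{-g}\,(\cF^{tr},\cF^{ti},\cF^{ri})=Q\,(1+Z,\ \partial_iZ'/\kappa,\ -\partial_i\dot Z/\kappa).
$$
Set $v=FT(H-rK')$. The traceless $ij$, $tr$, $ti$, $ri$ and $rr$ equations, followed by $\dd\cF=0$, are
\begin{gather}
H_0=H+\beta K,\label{ij}\\
\kappa TfH_1/r=-\dot v-T\Delta\dot K,\label{tr}\\
T'\dot K+T\dot H/r-(TfH_1/r)'=2\rho\dot Z/\kappa,\label{ti}\\
T'\Big(K'-\frac Hr\Big)+T\Big[\frac{\dot H_1}{rf}-\Big(\frac{H_0}r\Big)'-\frac{f'(H_0+H)}{2rf}\Big]=\frac{2\rho Z'}\kappa,\label{ri}\\
nT\Big[2\dot H_1-\frac{r\ddot K}f-fH_0'-f'H+\frac{rf'K'}2\Big]+\frac{\kappa TH_0}r
-T'\Big(\frac vT+\kappa K\Big)=\rho(nK-2Z),\label{rr}\\
(r^{2-n}fZ')'-\frac{r^{2-n}}f\ddot Z=\frac\kappa{r^n}\Big(Z-\frac{n+\beta}2K\Big).\label{max}
\end{gather}

We now introduce
\begin{gather}
W=T(\kappa+\Delta),\qquad b_1=\kappa T',\qquad b_2=n\rho,\qquad W'=b_1+b_2,\\
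\chi_1=K+\frac vW,\qquad \chi_2=\chi_1-\frac{2Z}n,\qquad
J=\frac{b_1\chi_1+b_2\chi_2}W,\qquad P_i=\frac{rF}\kappa(\chi_i'+J),
\end{gather}
where from now on $i=1,2$. Inserting (\ref{tr}) into (\ref{ti}) gives $(W\chi_1)'+\kappa v/(rF)=2\rho Z$. This is equivalent to
\begin{equation}\label{rec}
v=-WP_1,\qquad K=\chi_1+P_1 .
\end{equation}
Next subtract $rF$ times (\ref{ri}) from (\ref{rr}), which removes $H_0'$, and use (\ref{ij}) and (\ref{tr}). With $\Omega=nr\omega^2/(\kappa f)$ the result is
\begin{equation}\label{comb}
\Omega W\chi_1+W\frac{(T'K)'}{T'}-W'K+\Big(\frac\kappa F-1\Big)\frac vr+2\rho Z+\frac{2rF\rho}\kappa Z'=0 .
\end{equation}
The last two terms equal $b_2(\chi_1-\chi_2)+b_2(P_1-P_2)$. By (\ref{rec}), equation (\ref{comb}) is then the case $i=1$ of
\begin{equation}\label{master}
P_i'+\frac{P_i}r+\frac{b_i'}{b_i}(\chi_i+P_i)-\frac{b_1P_1+b_2P_2}W-2J+\Omega\chi_i=0 .
\end{equation}
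Since $rb_1'/b_1=\beta$ and $rb_2'/b_2=-n$, equation (\ref{max}) is the difference of the cases $i=1$ and $i=2$. The two fields thus obey equations of the same form.

Passing from radial gauge to the Zerilli gauge takes a radial shift of order $r^{2-n}$. It gives $K=O(r^{-N})$, $Z=O(1)$ and $Z'=O(r^{-3})$. It also gives $v=O(1)$, because $v/(nr^2T)$ is the perturbation of $-(\nabla\ln{\cal R})^2$ and remains $O(r^{-n-1})$ under the shift. So $W\chi_1$, $WP_1$, $\chi_2$ and $P_2$ are bounded, and
\begin{equation}\label{surf}
rb_i\bar\chi_iP_i\to0,\qquad rb_i|\chi_i|^2\to0
\end{equation}
at both ends. Multiplying (\ref{master}) by $\kappa rb_i\bar\chi_i$, summing and integrating, we obtain
\begin{gather}
\omega^2\!\int\frac{nr^2}f\|\chi\|^2\dd r=\int\cU\,\dd r,\qquad \|\chi\|^2=\sum_ib_i|\chi_i|^2,\label{energy}\\
\cU=r^2F\sum_ib_i|\chi_i'+J|^2+\kappa\cV,\qquad
\cV=2rW|J|^2-\beta b_1|\chi_1|^2+nb_2|\chi_2|^2 .
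\end{gather}
For $a=0$ the field $\chi_2$ is absent. The Maxwell perturbation then decouples and obeys (\ref{max}) without the $K$ term, which has positive energy.

\subsection{Negative energy and growing modes}

Suppose $\int\cU\,\dd r<0$ for some smooth $\chi$ of compact support. We show that a growing mode exists. The form is bounded below, since $\beta f/r^2$ is bounded, so we may take its Friedrichs extension. In the tortoise coordinate $r_*$ the operator becomes free exponentially fast at the horizon, and the boundary is at finite distance. The essential spectrum is therefore $[0,\infty)$, and there is an eigenfunction with $\omega^2<0$. We take ${\rm Im}\,\omega>0$.

The eigenfunction defines a perturbation through (\ref{rec}), (\ref{ij}), (\ref{tr}) and the definitions of $v$ and $\chi_2$. It satisfies (\ref{ti}), (\ref{max}) and (\ref{comb}) by construction. The $t$ component of the Bianchi identity gives the $tt$ equation. The $z$ component expresses the trace of the $ij$ equation through the residual of (\ref{ri}). The $r$ component then says that $\kappa+\Delta$ times this residual vanishes. Hence all the field equations hold.

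In the variables $(W\chi_1,\chi_2,WP_1,P_2)$, infinity is a regular singular point with growth exponents $0,0,N,N$. The exponent $N$ would make the gradient energy diverge like $\int r^{n-4}\dd r$. So these variables are bounded, and the boundary metric and gauge field are unperturbed.

At the horizon, $\chi_i$ is ${\rm e}^{-i\omega(t+r_*)}$ times a smooth function of $r$. Thus $K$, $Z$, $v$ and $h^c{}_c$ are smooth. Equations (\ref{tr}) and (\ref{ti}) combine into
$$
(\kappa T/r)\,h_{bc}\nabla^cr=-\nabla_b(v+T\Delta K)+(2\rho Z-\kappa T'K)\nabla_br ,
$$
so $h_{bc}\nabla^cr$ is smooth too. In ingoing Eddington coordinates this controls every component except $h_{rr}$. The $ri$ equation in those coordinates sets $(f'/2-i\omega)h_{rr}$ equal to a smooth function, and $f'/2-i\omega>0$. The mode is therefore regular.

The same spectral argument applies to the tensor form (\ref{tensor}).

\section{Instability}

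\subsection{Large momentum}

If $\beta<0$ on an interval, a fixed test function supported there makes the right side of (\ref{tensor}) negative at large $\kappa$. Similarly, for fixed $\chi_1$ and $\chi_2=0$ we have $\cU=\kappa^2T'\Sigma|\chi_1|^2+O(\kappa)$. So stability requires $\beta\ge0$ and $\Sigma\ge0$, as in \cite{ge,ts,tak}. By section 2, this proves the necessity of the conditions in (A).

The left side of (\ref{condT}) equals
$$
1-24\lambda+2\lambda(2-a)\big(7-4\lambda(2-a)\big).
$$
For $0\le\lambda<1/4$ it is therefore non-negative for all $a<2$ exactly when $\lambda\le1/24$.

\subsection{Finite momentum}

An extremal throat can be unstable at finite momentum when mixing pushes a mass below the ${\rm AdS}_2$ Breitenlohner-Freedman bound. This was found for a Chern-Simons coupling in \cite{nop}. We show that a negative Gauss-Bonnet coupling has the same effect. Define
\begin{equation}
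\delta=-\frac{4n(n+1)}N\lambda,\qquad e_*=n^2(n+1),\qquad E=\frac{e_*}\kappa .
\end{equation}
At $a=a_*$ and $\xi=r-1\to0$ we have $F\simeq e_*\xi^2$, $W\to\kappa$, $b_1\to\kappa N$, $b_2\to e_*$ and $\beta\to N-1+\delta$. In terms of $\psi_i=\sqrt{b_i}\,\chi_i$,
\begin{equation}
\frac{\cU}\kappa=E\xi^2|\psi'|^2+\psi^\dagger M\psi+O\big(\xi|\psi|^2+\xi^3|\psi'|^2\big),\qquad
M=\begin{pmatrix}n-\delta&2\sqrt{NE}\\2\sqrt{NE}&n+2E\end{pmatrix}.
\end{equation}
Take $\psi=\psi_0\,\xi^{-1/2}\zeta(\ln\xi)$, where $\zeta$ is real, slowly varying and compactly supported at small $\xi$. For a unit vector $\psi_0$ we have $\int\xi^2|\psi'|^2\dd\xi=\int(\zeta'^2+\zeta^2/4)\,\dd\ln\xi$. The energy can therefore be made negative whenever
\begin{equation}\label{det}
{\cal D}(E)\equiv\det\Big(M+\frac E4\Big)=\Big(n-\delta+\frac E4\Big)\Big(n+\frac{9E}4\Big)-4NE<0 .
\end{equation}
The test function has compact support in $r>1$, so its energy stays negative for $a$ slightly below $a_*$. By section 3.3, these non-extremal branes have a growing mode.

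For $\delta\le n$ we can write
\begin{equation}
{\cal D}=\Big(\frac{3E}4-\sqrt{n(n-\delta)}\Big)^2+\frac E4\Big[\big(3\sqrt{n-\delta}+\sqrt n\,\big)^2-16N\Big].
\end{equation}
Hence ${\cal D}\ge0$ for all $E>0$ when $\delta\le\delta_c$, and at $\delta=\delta_c$ it has a zero at $E=E_c$, where
\begin{equation}
\delta_c=\frac89\big(\sqrt{nN}-n+2\big)<\frac43,\qquad E_c=\frac49\big(4\sqrt{nN}-n\big).
\end{equation}
Since ${\cal D}$ decreases with $\delta$, we have ${\cal D}(E_c)<0$ for every $\delta>\delta_c$. The value $\delta_c$ corresponds to $\lambda_-$, which proves the necessity of (\ref{lminus}). In five dimensions, restoring units,
\begin{equation}
\lambda_-=-\frac{\sqrt6-1}{27}\simeq-0.0537,\qquad
k_c=\frac{9}{\sqrt{4\sqrt6-3}}\,\frac{r_+}{l^2}\simeq3.45\,\frac{r_+}{l^2}.
\end{equation}

This instability is distinct from the large-momentum one. For $n=3$ and $-1/8<\lambda\le0$, equations (\ref{pb}) and (\ref{ej}) give $0\le\varepsilon<1$ and $0\le j<6$. Then
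$$
\tau\beta=(2+\varepsilon)(1-\varepsilon)+j>0,\qquad \tau\Sigma=3(1+\varepsilon)(2+\varepsilon)-j>0
$$
at every radius and charge. For $-1/8<\lambda<\lambda_-$, the near-extremal brane passes both large-momentum tests, its coupling lies in the causality range, and it is nevertheless unstable.

\section{Stability}

\subsection{A positivity criterion}

We add a total derivative to $\cU$, following the $S$-deformation method of \cite{ki}. Because the two fields enter (\ref{master}) in the same way, one function suffices for both. For a locally Lipschitz $y(r)$ with $0\le y\le1$,
$$
\big(ry\|\chi\|^2\big)'=(ry)'\|\chi\|^2-y\cV+2ry\,{\rm Re}\sum_ib_i\bar\chi_i(\chi_i'+J).
$$
Completing the square gives
\begin{multline}\label{deform}
\cU+\big(\kappa ry\|\chi\|^2\big)'=r^2F\sum_ib_i\Big|\chi_i'+J+\frac{\kappa y}{rF}\chi_i\Big|^2\\
+\kappa\Big[(ry)'-\frac{\kappa y^2}F\Big]\|\chi\|^2+\kappa(1-y)\cV .
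\end{multline}
The added term integrates to zero by (\ref{surf}).

In the variables $\psi_i$, the form $\cV+\mu\|\chi\|^2$ has the matrix
$$
\begin{pmatrix}2\alpha_1+\mu-\beta&2\sqrt{\alpha_1\alpha_2}\\2\sqrt{\alpha_1\alpha_2}&2\alpha_2+\mu+n\end{pmatrix},
\qquad \alpha_1=\frac{\kappa\tau}{\kappa+\Delta},\qquad\alpha_2=\frac e{\kappa+\Delta}.
$$
For $\mu>-n$ it is non-negative exactly when its determinant is. Suppose then that we can find $y(r)$ and $\mu(r)>-n$ such that
\begin{gather}
(ry)'-\frac{\kappa y^2}F\ge(1-y)\mu,\label{S1}\\
(\beta-\mu)\Big[1+\frac1\kappa\Big(\Delta+\frac{2e}{n+\mu}\Big)\Big]\le2\tau\qquad\mbox{wherever }y<1 .\label{S2}
\end{gather}
Then (\ref{deform}) is non-negative, and (\ref{energy}) forces $\omega^2\ge0$. There is no growing sound mode at that $\kappa$. Condition (\ref{S2}) is trivial where $\mu\ge\beta$, so we assume $\mu<\beta$ when checking it.

We shall use two comparisons with the extremal Einstein brane. Put $x=1-w$. The first is
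\begin{equation}\label{B1}
G\Big(\Delta+\frac{2e}{n+\mu}\Big)\le\frac{e_*}Nwx+\frac{2e_*w^2}{n+\mu}\qquad(-n<\mu\le3n).
\end{equation}
Indeed, by (\ref{bg}) the $a$-derivative of the left side is at least $\frac12n(n+1)wx\ge0$, and the right side is its value at $a_*$. The second is
\begin{equation}\label{B2}
F\ge\frac{e_*x^2}{N^2}\qquad(\delta\le4/3).
\end{equation}
To prove it, note that $p\ge p_*\equiv p|_{a=a_*}$. The binomial series has positive terms, so
$$
r^2p_*=(1-x)^{-2/N}-1-\frac{2x}N+\frac{n+1}Nx^2\ge\frac{n(n+1)}{N^2}x^2\Big(1+\frac{2x}{3N}\Big).
$$
Also $f/r^2=p/(1-\lambda f/r^2)$. For $\lambda\ge0$ this is at least $p_*$. For $\lambda<0$ it is at least $p_*/(1+|\lambda|p_*)$. In that case $p_*\le1-r^{-n-1}\le(n+1)x/N$ gives $|\lambda|p_*\le\delta x/(4n)\le2x/(3N)$, and (\ref{B2}) follows.

By (\ref{B2}), for any constant $\gamma>0$ the choice
\begin{equation}\label{trial}
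y=\min\Big(1,\frac{\gamma x}N\Big),\qquad Y=1-y,\qquad \mu=\frac{\gamma w+y-\gamma^2/E}Y
\end{equation}
satisfies (\ref{S1}) where $y<1$. Where $y=1$ we have $\kappa/F\le\gamma^2/E$, so (\ref{S1}) holds there provided $\gamma^2\le E$.

\subsection{Non-positive coupling in any dimension}

Let $\lambda_-\le\lambda\le0$, so that $0\le\delta\le\delta_c<4/3$. From (\ref{pb}), (\ref{tb}) and (\ref{ej}),
$$
G\ge1,\qquad 0\le\varepsilon\le\tfrac23,\qquad 0\le j\le N\delta w,\qquad
\tau\ge N,\qquad 0<\beta\le N-1+\delta w .
$$
In particular, the tensor channel is stable. For the sound channel we use (\ref{trial}) and define
$$
g=n-\gamma-\frac{\gamma^2}E,\qquad \Gamma=2N-2\gamma-g,\qquad u=2\gamma w+g,\qquad \theta=\frac wu .
$$
Then $(n+\mu)Y=u$, $(N-1-\mu)Y=\Gamma$ and $u+\Gamma=2NY$. We shall choose $g\ge0$, which ensures $\mu>-n$. By (\ref{B1}), the square bracket in (\ref{S2}) is at most
$$
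\Pi=1+\frac EN\,w\,(1+\Gamma\theta).
$$
It thus suffices to show $(\delta w+\Gamma/Y)\Pi\le2N$. After multiplication by $Y/u$ this becomes
\begin{equation}\label{key}
\delta\,\theta\,Y\,\Pi+\frac{E\Gamma}N\,\theta\,(1+\Gamma\theta)\le1 .
\end{equation}

For $E\le4n/3$ take $\gamma=E/2$. Then $g=n-3E/4\ge0$. Since $n\ge3$, we also have $\Gamma=N-1-E/4\ge0$ and $\gamma\le N$, so $y<1$ everywhere. The functions $\theta$, $Y$ and $\Pi$ are positive and non-decreasing in $w$, so it is enough to check $w=1$. There $\mu=E/4$, and the condition reads
$$
\Big(N-1+\delta-\frac E4\Big)\Big(1+\frac{2E}{n+E/4}\Big)\le2N .
$$
This is exactly ${\cal D}(E)\ge0$, which holds for $\delta\le\delta_c$.

For $E>4n/3$ let $\gamma$ be the positive root of $\gamma+\gamma^2/E=n$, so that $2n/3<\gamma<n$. Now $g=0$, $\theta=1/(2\gamma)$ and $\Gamma=2(N-\gamma)$. We find
$$
\Pi=\frac{n-\gamma x}{n-\gamma},\qquad \frac{E\Gamma}N\,\theta\,(1+\Gamma\theta)=1-\frac1{n-\gamma}.
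$$
Hence (\ref{key}) reduces to $\delta Y(n-\gamma x)\le2\gamma$, which follows from $\delta n<4n/3<2\gamma$. If $y$ reaches $1$, then $\gamma>N$ and $\gamma^2/E=n-\gamma<1$, as required.

All momenta are covered, and (C) is proved.

\subsection{Small positive coupling in five dimensions}

For $n=3$ and $\lambda\ge0$, equations (\ref{tb}) and (\ref{ej}) give $0<\tau\le2$ and
\begin{equation}\label{five}
\beta=3-\tau-\frac{2-\tau}\tau\,q,\qquad
q\equiv\frac e\Delta=\frac{6aw}{2(1+a)-3aw}\le\frac{6a}{2-a}.
\end{equation}
Let $\lambda\le1/16$. The quantity $p+rp'=1+3(1+a)w^2-5aw^3$ is at most $4$, as one checks at $a=0$ and $a=2$. So $4\lambda(p+rp')\le1$, which means $|\varepsilon|\le1/2$. Therefore $\tau\ge3/2$ and $\beta\le3/2$. Also $G\ge\sqrt3/2>5/6$.

We use (\ref{trial}) with $\gamma=\sqrt E$. Then $\sigma\equiv\mu+1=\gamma w/Y$ is positive, and (\ref{B1}) gives
$$
\frac1\kappa\Big(\Delta+\frac{2e}{3+\mu}\Big)\le\frac\sigma G\Big[Y(1-Y)+\frac{2\sigma}{\sigma+2}Y^2\Big]\le\frac3{10}\sigma(\sigma+2).
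$$
In the last step we used $2\sigma/(\sigma+2)\le c\equiv(\sigma+2)/4$, and $Y(1-Y)+cY^2\le c$ for $c\ge1/2$. The left side of (\ref{S2}) is then at most
$$
\Big(\frac52-\sigma\Big)\Big(1+\frac3{10}\sigma(\sigma+2)\Big)
=3-\frac{(\sigma-1)^2(6\sigma+9)+2\sigma+1}{20}<3\le2\tau .
$$
The sound channel is thus stable at every charge for $0\le\lambda\le1/16$.

\subsection{Larger positive coupling in five dimensions}

Let $1/16\le\lambda<1/4$, and assume (\ref{condT}) and (\ref{condS}), so that $0\le\beta\le2\tau$. Together with $\beta\le3-\tau$ this gives $\beta\le2$. Condition (\ref{condT}) implies $14a\lambda\le1+4\lambda$, hence $a\le10/7$ and $q\le15$. We choose
\begin{equation}
y=\frac{3F}{\kappa+3F},\qquad \mu=\min\Big(2,\frac{4\Delta}\kappa\Big).
\end{equation}
Using $rF'=2\Delta+2F$, condition (\ref{S1}) becomes
$$
\frac{6\Delta}\kappa-\mu-\frac{\mu^2}4+\Big(\frac{3F}\kappa-\frac\mu2\Big)^2\ge0 .
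$$
This holds because $\mu+\mu^2/4\le3\mu/2\le6\Delta/\kappa$.

Where $\mu<\beta$ we have $\mu=4\Delta/\kappa$. So (\ref{S2}) follows from
\begin{equation}\label{last}
(\beta-\mu)\Big(1+\frac{m\mu}4\Big)\le2\tau,\qquad m=1+\frac{2q}3\le11 .
\end{equation}
If $m\beta\le4$, the left side is at most $\beta\le2\tau$. This covers $q\le1$, where $m\le5/3$ and $\beta\le2$. It also covers $1\le q\le2$, where $m\le7/3$ and (\ref{five}) gives $\beta\le4-\tau-2/\tau<3/2$.

For $q\ge2$, equation (\ref{five}) gives $0\le\beta\le5-\tau-4/\tau$, so $\tau\ge1$ and $\beta\le1$. The left side of (\ref{last}) is then at most $1+m/16<2\le2\tau$.

This completes the proof of (A). Statement (B) follows from (A), (C) and section 4.1.

\subsection{Neutral branes}

For $a=0$ the large-momentum conditions are sufficient in any dimension and for either sign of $\lambda$. Put $L=\kappa+\Delta$. There is only one field, and $\cV=-\mu\|\chi\|^2$ with $\mu=\beta-2\kappa\tau/L$. Take $y=\tau F/(L+\tau F)$. Using $r\Delta'=-\tau\Delta$ and $r\tau'=\tau(1+\beta-\tau)$, we find
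\begin{equation}
(ry)'-\frac{\kappa y^2}F-(1-y)\mu=\frac{\Sigma L^2+4\tau FL+\tau^2F^2}{(L+\tau F)^2}.
\end{equation}
So the neutral brane is stable if and only if $\beta\ge0$ and $\Sigma\ge0$. For $n=3$ we have $\beta=1-\varepsilon$ and $\Sigma=3(1+\varepsilon)$. The largest value of $|\varepsilon|$ is $8|\lambda|$, attained at the horizon. The condition is then $|\lambda|\le1/8$, which proves for black branes the conclusion of \cite{kz}.

\section{Conclusions and discussions}

We have turned the necessary condition of \cite{ge} into a classification of mode stability. In five dimensions with $0\le\lambda\le1/8$, the tensor line (\ref{condT}) is the exact boundary of stability in all channels. For $1/8<\lambda<1/4$, the only further condition is (\ref{condS}). At negative coupling the large-momentum analysis is insufficient, because a sound mode of finite wavelength grows on near-extremal branes once $\lambda<\lambda_-$. The theories whose branes are stable at every charge are exactly those in (\ref{window}). By the viscosity formula of \cite{ge}, they satisfy
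\begin{equation}
\frac56\le4\pi\frac\eta s\le\frac{23+4\sqrt6}{27}\simeq1.215 ,
\end{equation}
and both ends are attained by stable neutral branes. The lower value already follows from $\lambda\le1/24$, and the upper one is due to the new instability.

Our statements concern exponentially growing modes of the classical theory. They do not address decay or nonlinear stability, or the separate constraints on an ultraviolet completion \cite{cemz}. Two linear questions remain open. One is the critical charge for $\lambda<\lambda_-$. The other is whether the upper bound of \cite{gesin} is sufficient for charged branes in $D\ge6$, for which (\ref{S1}) and (\ref{S2}) give a test. The finite value of $k_c$ suggests that the new instability leads to a spatially modulated brane, but we have not constructed one.

\end{document}
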